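\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\begin{document}
\title{\bf Canonical Teleparallel Energy-Momentum Distribution of Static Axially Symmetric Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The teleparallel energy distribution depends on the tetrad, and the known distributions for the Weyl metrics come from tetrads chosen by hand. We show that every asymptotically flat, static, axially symmetric metric in Weyl-Brill form has a canonical tetrad obeying Nester's gauge conditions. The matter is arbitrary, and arbitrary singularities are allowed on a bounded part of the axis. The tetrad is built from the solution of one scalar equation. We prove that this solution exists, is unique and has no critical points. In this tetrad the momentum vanishes, and the Einstein and M\o ller complexes coincide for every coupling constant $\lambda$. These two and the Landau-Lifshitz and Bergmann prescriptions all give the ADM mass. The tetrad also provides an energy density that is non-negative whenever the matter density is. The underlying spatial frame exists on the Kerr slices as well. Finally, for the Curzon metric, we find the energy inside a sphere both near infinity and near the singularity.
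\end{abstract}

\section{Introduction}

General Relativity (GR) assigns a total energy to an isolated system, but it does not say how this energy is distributed [1]. M\o ller [2] proposed to describe the distribution with a tetrad, and this idea was taken up in teleparallel (TP) gravity. Mikhail et al.\ [3] obtained the superpotential of M\o ller's tetrad theory. Vargas [4] gave TP versions of the Einstein, Landau-Lifshitz and Bergmann complexes. Sharif and Amir [5] evaluated these four prescriptions for the vacuum Weyl metrics. They found four different energy densities and vanishing momentum densities, and their M\o ller density is independent of the coupling constant $\lambda$.

Such results describe a metric together with a tetrad. Two tetrads are used in [5]. We shall see that the first is singular on the axis and gives a divergent total energy, while the second belongs to a family in which the energy inside a given sphere takes every real value. Inertial spin connections remove divergences of this kind [6], but the finite result still depends on a choice of gauge [7].

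Nester [8] proposed conditions that fix the spatial frame. He showed that a frame satisfying them, called a special orthonormal frame, localizes the energy positively. The difficulty is existence. Such a frame is equivalent to a solution of the Witten equation [9] \emph{without zeros} [10,11], and solutions of Dirac equations can vanish on sets of codimension two [12]. Pelykh [13] stated a sign criterion for the absence of zeros on regular data, which would cover maximal slices with non-negative matter density. Later work nevertheless treats the question as unsettled. Frauendiener, Nester and Szabados [14] established existence on maximal, conformally flat slices and left the general problem open, and Hermann [15] lists it as open for manifolds with one end. We do not use the criterion of [13], which in any case does not apply to singular slices such as the Curzon slice.

In this paper we solve the existence problem for axially symmetric metrics without twist. We assume no conformal flatness, smallness, field equation or energy condition, and nothing at all at the singular part of the axis. The main step is to reduce the gauge conditions to the equation $\Delta\Omega=(e^\gamma/\rho)|D\Omega|$ on the meridian half-plane. This equation has a comparison principle, and its critical points can be excluded by plane topology.

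Several of our tools are borrowed. The coordinates go back to Brill [16], and the analysis of critical points in the plane is classical [17,18]. A similar nonlinearity occurs for spacetime harmonic functions [19], and a stream function for a planar Dirac current is used in [20]. The energy identity is Nester's. Our contribution is the reduction, the resulting existence and uniqueness theorem, and the distributions that follow from it.

The paper is arranged as follows. Section \textbf{2} evaluates the complexes for a general static tetrad and recalls the gauge conditions. Section \textbf{3} constructs the canonical tetrad, gives its energy-momentum densities and treats the Curzon metric. Section \textbf{4} discusses the results and their limits.

\section{TP Energy-Momentum Complexes and Special Frames}

We set $G=c=1$ and use the conventions of [5]. A tetrad ${h^a}_\mu$ with determinant $h$ has torsion ${T^\theta}_{\mu\nu}={h_a}^\theta(\partial_\mu{h^a}_\nu-\partial_\nu{h^a}_\mu)$. Freud's superpotential is ${U_\nu}^{\mu\sigma}=h{S_\nu}^{\mu\sigma}$, where
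\[
S^{\nu\mu\sigma}=\tfrac14\left(T^{\nu\mu\sigma}+T^{\mu\nu\sigma}-T^{\sigma\nu\mu}\right)
-\tfrac12\left(g^{\nu\sigma}{T^{\beta\mu}}_\beta-g^{\mu\nu}{T^{\beta\sigma}}_\beta\right).
\]
The Einstein, Bergmann and Landau-Lifshitz complexes are [4]
\[
hE^\mu_\nu=\frac{\partial_\sigma{U_\nu}^{\mu\sigma}}{4\pi},\quad
hB^{\mu\nu}=\frac{\partial_\sigma(g^{\mu\beta}{U_\beta}^{\nu\sigma})}{4\pi},\quad
hL^{\mu\nu}=\frac{\partial_\sigma(hg^{\mu\beta}{U_\beta}^{\nu\sigma})}{4\pi}.
\]
Let $K$ be the contortion. Expanding the Kronecker symbols in the superpotential of [3] gives M\o ller's complex in the form
\begin{equation}\label{moller}
\Xi^\mu_\nu=hE^\mu_\nu-\frac{3\lambda}{8\pi}\,\partial_\sigma\!\left(h\,g_{\nu\beta}K^{[\beta\mu\sigma]}\right).
\end{equation}
The last term vanishes when the axial torsion does.

Consider a static metric $N^2dt^2-q$ with tetrad $(N\,dt,\vartheta^1,\vartheta^2,\vartheta^3)$. Here $\vartheta^a$ is a time-independent oriented orthonormal coframe of $q$, with dual triad $e_a$. From now on $\nabla$, $\dv$ and the scalar curvature $R$ refer to $q$, which also raises spatial indices. Put
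\[
v=-\sum_a(\dv e_a)\,e_a=\sum_a\nabla_{e_a}e_a .
\]
Then ${T^0}_{0i}=-\partial_i\ln N$ and ${T^k}_{ik}=-v_i$, and all torsion components with an odd number of time indices vanish. Hence all momentum and energy current densities vanish. Moreover,
\[
{S_0}^{0i}=\tfrac12\nabla^i\ln N-\tfrac12(\nabla^i\ln N-v^i)=\tfrac12v^i .
\]
With $|q|=\det q_{ij}$, it follows that
\begin{equation}\label{dens}
hE^0_0=\frac{\partial_i(N\sqrt{|q|}\,v^i)}{8\pi},\quad
hB^{00}=\frac{\partial_i(N^{-1}\sqrt{|q|}\,v^i)}{8\pi},\quad
hL^{00}=\frac{\partial_i(|q|\,v^i)}{8\pi}.
\end{equation}

Define the rotation coefficients by $\nabla_{e_i}e_b=\sum_a\omega_{ia}\,e_a\times e_b$. Then
\[
v_b=-\epsilon_{iab}\omega_{ia},\qquad
|\omega|^2=|\omega^{\rm sym}|^2+\tfrac12|v|^2,\qquad
\sum_a\vartheta^a\wedge d\vartheta^a=-2(\tr\omega)\,dV .
\]
In particular, $\tr\omega$ measures the axial torsion. Summing the identity
\[
\dv(\nabla_XX-X\dv X)={\rm Ric}(X,X)+\tr\big((\nabla X)^2\big)-(\dv X)^2
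\]
over $X=e_1,e_2,e_3$ gives
\begin{equation}\label{R}
2\dv v=R+|\omega|^2-(\tr\omega)^2-|v|^2 .
\end{equation}

Following Nester [8], we call the triad \emph{special}, with potential $f>0$, if
\begin{equation}\label{special}
\tr\omega=0,\qquad v=\nabla\ln f .
\end{equation}
We recall the spinor form of these conditions [10,11]. In terms of any triad and the Pauli matrices $\sigma_b$, the Dirac operator of $q$ is
\begin{equation}\label{dirac}
\mathcal D\chi=\sum_b\sigma_b\left(e_b-\tfrac12v_b\right)\chi-\tfrac i2(\tr\omega)\chi .
\end{equation}
A spinor $\chi$ without zeros determines a unique triad in which its components are $(\sqrt f,0)$, with $f=|\chi|^2$. On a simply connected manifold, every pair of a triad and a positive function arises in this way, from a spinor unique up to sign. By (\ref{dirac}), the conditions (\ref{special}) hold exactly when $\mathcal D\chi=0$.

\section{Static Axially Symmetric Spacetimes}

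We consider the metrics
\begin{equation}\label{metric}
ds^2=N^2dt^2-e^{2(\gamma-\psi)}(d\rho^2+dz^2)-\rho^2e^{-2\psi}d\phi^2 ,
\end{equation}
where $N,\psi,\gamma$ depend on $\rho$ and $z$. We write $\rho=r\sin\theta$, $z=r\cos\theta$, and use the Cartesian coordinates $x^1+ix^2=\rho e^{i\phi}$, $x^3=z$. Let $Z$ be a compact, possibly empty, subset of the axis, and let $\Sigma=\mathbb R^3\setminus Z$. The set $\Sigma$ is simply connected. Axis points outside $Z$ are called regular. We make two assumptions.
\begin{description}
\item[(H1)] $N$, $\psi$ and $\gamma/\rho^2$ are smooth on $\Sigma$. Nothing is required at $Z$.
\item[(H2)] For some $\tau\in(\frac12,2]$, with $\beta=\min(\tau,1)$, we have $\gamma/\rho^2=O(r^{-2-\tau})$ and $\psi,\,N-1=O(r^{-\beta})$ as $r\to\infty$. Each Cartesian derivative gains one power of $r^{-1}$, and $R$ is integrable near infinity.
\end{description}
The complexes are evaluated where $N>0$, and $M$ denotes the ADM mass.

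The Weyl metrics of [5] are the case in which $N=e^\psi$ and
\begin{equation}\label{weyl}
\psi_{\rho\rho}+\rho^{-1}\psi_\rho+\psi_{zz}=0,\qquad
\gamma_\rho=\rho(\psi_\rho^2-\psi_z^2),\qquad \gamma_z=2\rho\psi_\rho\psi_z .
\end{equation}
Every asymptotically flat Weyl metric whose sources and struts lie in a segment of the axis satisfies (H1) and (H2), with $\tau=2$.

Put $A=e^{\gamma-\psi}$, $\ell=\rho e^{-\psi}$, $k=e^\gamma$ and $\mu=A/\ell=k/\rho$. Let $e_\rho,e_\phi,e_z$ be the unit coordinate vectors. For an angle $\alpha(\rho,z)$, set $\mathbf n=\cos\alpha\,e_\rho+\sin\alpha\,e_z$ and
\begin{equation}\label{triad}
\begin{gathered}
e_1=\cos\phi\,\mathbf n-\sin\phi\,e_\phi,\qquad
e_2=\sin\phi\,\mathbf n+\cos\phi\,e_\phi,\\
e_3=-\sin\alpha\,e_\rho+\cos\alpha\,e_z .
\end{gathered}
\end{equation}
The triad with $\alpha=0$ gives the second tetrad of [5], and we call it the reference triad. Its coframe is
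\[
\vartheta^1+i\vartheta^2=e^{-\psi}\left[d(x^1+ix^2)+\frac{k-1}{\rho^2}(x^1+ix^2)\,\rho\,d\rho\right],
\qquad \vartheta^3=A\,dz .
\]
It is therefore smooth on $\Sigma$ and differs from the Cartesian triad by $O(r^{-\beta})$.

For every $\alpha$ we have $\tr\omega=0$. Indeed, $\tr\omega$ does not depend on $\phi$, and the reflection $\phi\to-\phi$ preserves $\sum\vartheta^a\wedge d\vartheta^a$ while reversing $dV$. Next,
\begin{gather*}
\dv(e_1+ie_2)=e^{i\phi}\left[\mathbf n(\ln A\ell)+e_3(\alpha)-\ell^{-1}\right],\\
\dv e_3=e_3(\ln A\ell)-\mathbf n(\alpha).
\end{gather*}
As a one-form, $v$ is thus
\begin{equation}\label{v}
v=-d\ln(A\ell)+(\mu\cos\alpha-\alpha_z)\,d\rho+(\mu\sin\alpha+\alpha_\rho)\,dz .
\end{equation}

Let $\zeta=\rho+iz$, $2\bar\partial=\partial_\rho+i\partial_z$ and $F=A\ell f e^{-i\alpha}$. By (\ref{v}), the condition $v=d\ln f$ reads $2\bar\partial\ln F=\mu e^{i\alpha}$, that is,
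\begin{equation}\label{F}
2\bar\partial F=\mu|F| .
\end{equation}
The imaginary part says that $F=\Omega_\rho-i\Omega_z$ for a real function $\Omega$ on the half-plane $H=\{\rho>0\}$. This $\Omega$ is the stream function of the divergence-free field $fe_3$. Write $D=(\partial_\rho,\partial_z)$ and $\Delta=\partial_\rho^2+\partial_z^2$. The real part of (\ref{F}) is then
\begin{equation}\label{main}
\Delta\Omega=\frac{e^\gamma}{\rho}\,|D\Omega| .
\end{equation}
Special triads of the form (\ref{triad}) therefore correspond exactly to solutions of (\ref{main}) \emph{without critical points}, through
\begin{equation}\label{af}
D\Omega=|D\Omega|(\cos\alpha,\sin\alpha),\qquad f=e^{2\psi-\gamma}\,\frac{|D\Omega|}{\rho}.
\end{equation}
In flat space, $\Omega=\rho^2/2$. We impose $\Omega=0$ on the whole axis, which means that no flux of $fe_3$ enters $Z$.

\begin{theorem}
Assume {\rm(H1)} and {\rm(H2)}.

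{\rm(a)} Equation (\ref{main}) has exactly one solution $\Omega\in C^2(H)\cap C(\bar H)$ such that $\Omega=0$ on the axis and $2\Omega/\rho^2\to1$ uniformly as $r\to\infty$. This solution is smooth in $H$, and $D\Omega$ vanishes nowhere in $H$.

{\rm(b)} The triad and the potential given by (\ref{triad}) and (\ref{af}) extend smoothly to $\Sigma$, with $f>0$, and satisfy (\ref{special}). Also $e_a-\partial_a$ and $f-1$ are $O(r^{-\beta})$, with the corresponding decay of derivatives.

{\rm(c)} Suppose that $Z$ is finite and $\gamma$ is bounded above near $Z$. Then this triad is the only special triad on $\Sigma$, symmetric or not, for which $e_a-\partial_a$ and $f-1$ are $O(r^{-\beta})$ and $A\ell f$ is bounded near $Z$.
\end{theorem}

We call the corresponding tetrad \emph{canonical}. The next two subsections prove the theorem.

\subsection{The Stream Function}

Put $Qu=\Delta u-\mu|Du|$ and $Lu=\Delta u-\mu u_\rho$, so that $Qu\le Lu$. We use two standard consequences of linear elliptic theory [21].

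The first is a \emph{comparison principle}. Let $G\subset H$ be bounded and open, and let $u,u'\in C^2(G)\cap C(\bar G)$. If $Qu\ge0\ge Qu'$ in $G$ and $u\le u'$ on $\partial G$, then $u\le u'$ in $G$. Indeed, $\Delta(u-u')\ge-\mu|D(u-u')|$ is a linear inequality with locally bounded drift, so the strong maximum principle applies. The set $G$ may touch the axis.

The second is the scaled interior gradient estimate. If $|\Delta u|\le\mu|Du|+b$ on the disc of radius $\rho/2$ about $(\rho,z)$, then
\begin{equation}\label{grad}
|Du(\rho,z)|\le C\left(\rho^{-1}\sup|u|+\rho\sup b\right).
\end{equation}
The suprema are over the disc, and $C$ depends only on an upper bound for $k$ there.

Our barriers rest on two formulas. Let $\Delta_5=\partial_\rho^2+3\rho^{-1}\partial_\rho+\partial_z^2$ and $u=\rho^2w/2$. Then $Du=\rho(p_1,p_2)$, where $p_1=w+\rho w_\rho/2$ and $p_2=\rho w_z/2$. Hence
\begin{equation}\label{super}
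Lu=\tfrac12\rho^2\Delta_5w-(k-1)p_1,\qquad
Qu=\tfrac12\rho^2\Delta_5w+p_1-k|p| .
\end{equation}
Now let $w=y^2$, with $y>0$ and $y_\rho\ge0$. Then $p_1\ge y^2$, and so
\[
|p|-p_1\le \frac{p_2^2}{2p_1}\le\tfrac12\rho^2y_z^2,\qquad |p|\le y^2+\rho y|Dy| .
\]
Since $\frac12\Delta_5w=y\Delta_5y+|Dy|^2$, we obtain
\begin{equation}\label{sub}
Q(\tfrac12\rho^2y^2)\ge y\left[\rho^2\Delta_5y-|k-1|\,(y+\rho|Dy|)\right].
\end{equation}

\medskip\noindent{\it Step 1. Global barriers.}
By (H2), we can choose $C_0$ and then $r_0$ such that $Z\subset\{r<r_0\}$, $r_0^\tau\ge4C_0$, and
\[
k\ge\tfrac12,\qquad |k-1|\le C_0\rho^2r^{-2-\tau}\qquad (r\ge r_0).
\]
Note that $\Delta_5r^{-\tau}=-\tau(3-\tau)r^{-2-\tau}$ and $\tau(3-\tau)\ge\frac54$.

Take $y=1-(r_0/r)^\tau$ on $r>r_0$. Then $y+\rho|Dy|\le3$ and $\Delta_5y\ge5C_0r^{-2-\tau}$. By (\ref{sub}), the function $u_-=\frac12\rho^2y^2$ satisfies $Qu_-\ge0$ for $r>r_0$. We extend it by zero to $r\le r_0$.

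For $B\ge1$, put $u_B=\frac12\rho^2[1+B(r_0/r)^\tau]$. On $r\ge r_0$ it has $1\le p_1\le2B$, so (\ref{super}) gives
\[
Lu_B\le\left(-\tfrac58r_0^\tau+2C_0\right)B\rho^2r^{-2-\tau}\le0 .
\]

Let $\eta(r)\ge0$ be smooth, equal to $0$ for $r\le r_0$ and to $1$ for $r\ge2r_0$. Put $u_+=\eta u_1+B'\rho$. We have $L\rho=-k/\rho<0$ everywhere in $H$, \emph{whatever $\gamma$ does near $Z$}. On $r_0\le r\le2r_0$, the function $L(\eta u_1)$ is bounded and $L\rho\le-1/(4r_0)$. Thus, for large $B'$, we have $Lu_+\le0$ and $u_+\ge u_-$ throughout $H$.

\medskip\noindent{\it Step 2. Existence.}
Let $G_n$, $n\ge2$, be the disc whose diameter is the segment $1/n\le\rho\le n$, $z=0$. These discs increase and exhaust $H$. For $0\le\kappa\le1$, consider the problem
\[
\Delta u=\kappa\mu|Du|\ \text{ in }G_n,\qquad u=u_-\ \text{ on }\partial G_n .
\]
Any solution satisfies a linear equation whose drift is bounded by $\sup_{G_n}\mu$. Since $u_-\in C^{1,1}$, the maximum principle and the global $W^{2,p}$ estimate bound it in $C^1(\bar G_n)$, uniformly in $\kappa$. The Leray-Schauder theorem [21, Chapters 9 and 11] gives a solution $\Omega_n$ for $\kappa=1$, and $\Omega_n\in C^2(G_n)$ by interior regularity.

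Comparison gives $0\le\Omega_n\le u_+$. Applied on $G_n\cap\{r>r_0\}$, it also gives $\Omega_n\ge u_-$. Hence $\Omega_n\le\Omega_{n+1}$ on $G_n$. By interior estimates, $\Omega_n$ converges in $C^2_{\rm loc}(H)$ to a solution $\Omega$ of (\ref{main}) with $u_-\le\Omega\le u_+$. In particular,
\begin{equation}\label{linear}
0<\Omega\le C\rho\quad\text{on bounded subsets of }H,
\end{equation}
where strict positivity follows from the strong maximum principle. So $\Omega$ extends continuously by zero to the whole axis.

\medskip\noindent{\it Step 3. Regular axis points.}
Take a regular point as the origin of $z$. In a box about it, $|k-1|\le C_1\rho^2$ and $\Omega\le C_1\rho$. The function $u_0=\rho^2-\rho^{5/2}+\rho z^2$ satisfies
\[
Lu_0=2(1-k)-\left(\tfrac{15}4-\tfrac52k\right)\rho^{1/2}+2\rho-\frac{kz^2}{\rho}\le0
\]
on $\{0<\rho<\delta,\ |z|<\delta\}$, provided that $\delta\le\frac14$ is small. On the boundary of this box, $u_0\ge\delta^2\rho/2$. Comparison gives $\Omega\le2C_1\delta^{-2}u_0$, and so $\Omega(\rho,0)\le C\rho^2$. The constant depends only on $C_1$ and the size of the original box, so the bound is locally uniform along the regular axis.

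For a lower bound, take $y=\delta^2+\rho^2-z^2$, for which $\Delta_5y=6$. By (\ref{sub}), $Q(\rho^2y^2)\ge0$ on the bounded set $\{0<\rho<\delta,\ y>0\}$ when $\delta$ is small. The function $\rho^2y^2$ vanishes on the boundary of this set except on $\rho=\delta$, where $\Omega$ has a positive minimum. Hence $\Omega\ge c\rho^2y^2$ there, for some $c>0$. Using also (\ref{grad}), we conclude that near each regular point
\begin{equation}\label{axis}
c\rho^2\le\Omega\le C\rho^2,\qquad |D\Omega|\le C\rho .
\end{equation}

\medskip\noindent{\it Step 4. Infinity and uniqueness.}
By (\ref{axis}), $\Omega\le u_B$ on the semicircle $r=r_0$ for some $B$. Comparing $\Omega_n$ with $u_B$ on $G_n\cap\{r>r_0\}$ gives $u_-\le\Omega\le u_B$ for $r\ge r_0$. Thus $u=\Omega-\rho^2/2$ is $O(\rho^2r^{-\tau})$. It also satisfies $|\Delta u|\le\mu|Du|+|k-1|$. So (\ref{grad}) yields, uniformly up to the axis,
\begin{equation}\label{infty}
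2\Omega/\rho^2=1+O(r^{-\tau}),\qquad D\Omega/\rho=(1,0)+O(r^{-\tau}).
\end{equation}

Let $\Omega'$ be another solution as in (a), and let $\varepsilon>0$. Then $\Omega'\le(1+\varepsilon)\Omega$ on the boundary of every large half-disc. Since $Q$ is positively homogeneous, the inequality holds everywhere. Letting $\varepsilon\to0$ and exchanging the two solutions gives $\Omega'=\Omega$.

\medskip\noindent{\it Step 5. Absence of critical points.}
Fix $c>0$. We first show that the subsets $\{\Omega>c\}$ and $\{\Omega<c\}$ of $\bar H$ are connected. By (\ref{infty}), there are $r_1$ and $\rho_1$ such that $\Omega_\rho>0$ in $H\cap\{r>r_1\}$ and $\Omega>c$ for $\rho\ge\rho_1$.

Each component of $\{\Omega>c\}$ is unbounded, by the maximum principle. It therefore contains a point with $r>r_1$. Increasing $\rho$ joins this point, within the component, to the half-plane $\rho\ge\rho_1$. So there is only one component.

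The axis lies in one component of $\{\Omega<c\}$. Any other component would be unbounded, by the minimum principle, and contained in $\rho<\rho_1$. It would then contain a point with $|z|>r_1$. Decreasing $\rho$ joins this point to the axis within $\{\Omega<c\}$, which is a contradiction.

Now suppose that $D\Omega(\zeta_0)=0$ for some $\zeta_0\in H$, and let $c=\Omega(\zeta_0)>0$. The function $F=\Omega_\rho-i\Omega_z$ satisfies (\ref{F}). The similarity principle [17] states that a $C^1$ function with $|\bar\partial F|\le C|F|$ is locally the product of a holomorphic function and a continuous function without zeros. Since $F\not\equiv0$ and $H$ is connected, the zero $\zeta_0$ has a finite order $j\ge1$. Integrating $d\Omega={\rm Re}(F\,d\zeta)$ gives
\[
\Omega-c={\rm Re}\left[a(\zeta-\zeta_0)^{j+1}\right]+o\left(|\zeta-\zeta_0|^{j+1}\right),\qquad a\ne0 .
\]
So there are four short segments issuing from $\zeta_0$ on which $\Omega-c$ has the signs $+,-,+,-$, in cyclic order. As $\{\Omega>c\}$ is open and connected, the two positive segments can be completed to a Jordan curve in $\{\Omega>c\}\cup\{\zeta_0\}$, after shortening them if necessary. This curve separates the two negative segments, which contradicts the connectedness of $\{\Omega<c\}$.

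Thus $D\Omega\ne0$ in $H$. The right side of (\ref{main}) is then a smooth function of the gradient, so $\Omega$ is smooth. This proves (a).

\subsection{The Canonical Tetrad}

Since $H$ is simply connected, (\ref{af}) defines a smooth angle $\alpha$. By (\ref{infty}), we may normalize it so that $\alpha=O(r^{-\tau})$. The triad (\ref{triad}) is special off the axis. Relative to the reference triad, its spinor is
\[
\chi=\sqrt f\left(\cos\tfrac\alpha2,\ -e^{i\phi}\sin\tfrac\alpha2\right),
\]
and $\mathcal D\chi=0$ for $\rho>0$.

By (\ref{axis}), $\chi$ is bounded near each regular axis point. A cutoff that removes the tube $\rho<\varepsilon$ has a gradient with local $L^1$ norm $O(\varepsilon)$. Hence $\mathcal D\chi=0$ holds weakly across the axis, and $\chi$ is smooth on $\Sigma$ by elliptic regularity. If $\chi$ vanished at a regular axis point, we would have $|D\Omega|=o(\rho)$ near it. This would give $\Omega=o(\rho^2)$, contrary to (\ref{axis}). So $\chi$ has no zeros on $\Sigma$, and the triad is smooth and special there.

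By (\ref{infty}), $\chi-(1,0)=O(r^{-\beta})$. The image of this difference under $\mathcal D$ is $O(r^{-1-\beta})$, with the corresponding decay of derivatives. Interior estimates on balls of radius $r/2$ then give the decay of the derivatives of $\chi$. This proves (b).

Now make the assumptions of (c). By (\ref{linear}) and (\ref{grad}), the function $A\ell f=|D\Omega|$ is bounded near $Z$, so our triad belongs to the stated class. Let $\chi'$ be the spinor of another triad in the class, with its sign chosen so that $\chi'\to(1,0)$ at infinity. Expand
\[
(A\ell)^{1/2}(\chi'-\chi)=\sum_{j\in\mathbb Z+1/2}\left(a_je^{i(j-1/2)\phi},\ b_je^{i(j+1/2)\phi}\right).
\]
Passing to the triad $(e_\rho,e_\phi,e_z)$ turns both angular factors into $e^{ij\phi}$. That triad has $\tr\omega=0$ and $v=-d\ln(A\ell)$. So (\ref{dirac}) gives
\[
\partial_\rho a_j-\partial_zb_j=j\mu\,a_j,\qquad \partial_\rho b_j+\partial_za_j=-j\mu\,b_j .
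\]
This system has real coefficients. Let $W$ be either ${\rm Re}\,a_j+i\,{\rm Re}\,b_j$ or ${\rm Im}\,a_j+i\,{\rm Im}\,b_j$. Then $2\bar\partial W=j\mu\overline W$, and hence
\[
2\bar\partial\left(\frac{W^2}{1+\zeta}\right)=\frac{2j\mu|W|^2}{1+\zeta}.
\]
Integrating over $G=\{\rho>\varepsilon,\ r<r_2\}$ and taking real parts gives
\[
2|j|\int_G\mu|W|^2\,\frac{1+\rho}{|1+\zeta|^2}\,d\rho\,dz\le\oint_{\partial G}\frac{|W|^2}{|1+\zeta|}\,|d\zeta| .
\]
The function $W$ is bounded on bounded sets and tends to zero at every regular axis point. By dominated convergence, the side $\rho=\varepsilon$ contributes nothing as $\varepsilon\to0$. The arc contributes $O(r_2^{1-2\beta})$, which tends to zero because $\beta>\frac12$. As $j\ne0$, we get $W=0$. Hence $\chi'=\chi$, and Theorem 1 is proved. \qed

\subsection{Energy-Momentum Densities in the Canonical Tetrad}

Let $\nabla_0$ be the flat gradient in the coordinates $x^i$. In the canonical tetrad, $\sqrt{|q|}=e^{2\gamma-3\psi}$ and $\sqrt{|q|}\,v^i=e^{-\psi}\partial_i\ln f$. So each density in (\ref{dens}) has the form
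\begin{equation}\label{weight}
\frac1{8\pi}\nabla_0\cdot(w\,\nabla_0\ln f),
\end{equation}
with the weight $w$ listed in Table 1.

The last row of the table is Nester's localization [8]. It is obtained by contracting Freud's superpotential with $f^s$ times the unit normal of the slice, in place of $\partial_t$. Its density per unit proper volume, and its energy in a bounded smooth region $V\subset\mathbb R^3$ with $\partial V\cap Z=\emptyset$, are
\[
\varepsilon_s=\frac{\dv(f^sv)}{8\pi},\qquad
\mathcal E_s(V)=\frac1{8\pi}\oint_{\partial V}f^s\,v\cdot d\mathbf S .
\]

\begin{center}
{\small{\bf Table 1.} Weights in (\ref{weight}), momentum densities and total energies}

\medskip
\begin{tabular}{|l|c|c|c|c|}
\hline
{\bf Prescription}&{\bf Weight}&{\bf Weyl case}&{\bf Momentum}&{\bf Total}\\
\hline
Einstein&$Ne^{-\psi}$&$1$&$0$&$M$\\
\hline
M\o ller, any $\lambda$&$Ne^{-\psi}$&$1$&$0$&$M$\\
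\hline
Bergmann&$N^{-1}e^{-\psi}$&$e^{-2\psi}$&$0$&$M$\\
\hline
Landau-Lifshitz&$e^{2\gamma-4\psi}$&$e^{2\gamma-4\psi}$&$0$&$M$\\
\hline
Nester&$f^se^{-\psi}$&$f^se^{-\psi}$&$0$&$M$\\
\hline
\end{tabular}
\end{center}

To include black holes, we call an isolated point $x_0$ of $Z$ a \emph{puncture} if $\gamma=O(\rho^2/r_*^2)$ and $e^{2\psi}=o(r_*)$ as $r_*=|x-x_0|\to0$.

\begin{theorem}
Assume {\rm(H1)} and {\rm(H2)}, and use the canonical tetrad.

{\rm(a)} All components of the Einstein and M\o ller complexes coincide, for every $\lambda$. The entries of Table 1 hold, where the total energy is the limit of the surface integral over large spheres.

{\rm(b)} For every real $s$,
\begin{equation}\label{pos}
\varepsilon_s=\frac{f^s}{16\pi}\left[R+|\omega^{\rm sym}|^2+\left(2s-\tfrac12\right)|v|^2\right].
\end{equation}
In particular, $\varepsilon_s\ge0$ on $\Sigma$ if $R\ge0$ and $s\ge\frac14$.

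{\rm(c)} Let $R\ge0$ and $s\ge\frac14$, and let $Z$ be empty or consist of punctures. Then
\[
0\le\mathcal E_s(V)\le\mathcal E_s(V')\le M\qquad\text{whenever }V\subset V' .
\]
\end{theorem}

In a static solution of Einstein's equations, $R$ is $16\pi$ times the matter density. So $R\ge0$ is the usual energy condition, and it holds for all Weyl metrics.

\begin{proof}
The form $N\,dt$ contributes nothing to the axial torsion, and $\tr\omega=0$. So (\ref{moller}) gives the first claim of (a). The momentum densities vanish by Section 2.

For the totals, write $\vartheta^a=[\delta_{ab}+\frac12(q_{ab}-\delta_{ab})+c_{ab}]dx^b$ to first order, with $c_{ab}$ antisymmetric. Theorem 1(b) gives
\[
v_b=\tfrac12(\partial_aq_{ab}-\partial_bq_{aa})+\partial_ac_{ab}+O(r^{-1-2\beta}).
\]
The first term is half the ADM integrand. The second is a curl and has no flux through a closed surface. The flux of the remainder tends to zero. Every weight is $1+O(r^{-\beta})$ and $v=O(r^{-1-\beta})$, so each total equals $M$.

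Formula (\ref{pos}) follows from (\ref{R}), (\ref{special}) and $\dv(f^sv)=f^s(\dv v+s|v|^2)$.

For (c), we first show that $f\to0$ at a puncture. Equation (\ref{main}) keeps its form under dilations. Rescale a shell on which $r_*$ is comparable to $d$ to unit size, and divide $\Omega$ by $d$. By (\ref{linear}) and the definition of a puncture, the upper bound of Step 3 applies with constants independent of $d$. It gives $\Omega\le C\rho^2/r_*$, and then (\ref{grad}) gives $|D\Omega|\le C\rho/r_*$. Hence $f\le Ce^{2\psi}/r_*\to0$.

Let $V_\delta$ be a small ball of radius $\delta$ about $x_0$, and let $c<\min_{\partial V_\delta}f$ be a positive regular value of $f$. The divergence theorem on $V_\delta\cap\{f>c\}$ gives
\[
\mathcal E_s(V_\delta)=\int_{V_\delta\cap\{f>c\}}\varepsilon_s\,dV
+\frac1{8\pi}\int_{V_\delta\cap\{f=c\}}f^{s-1}|\nabla f|\,dS\ \ge\ 0 .
\]
By (b), $\mathcal E_s(V_\delta)$ is non-decreasing in $\delta$. It therefore has a limit $m(x_0)\ge0$ as $\delta\to0$. Consequently,
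\[
\mathcal E_s(V)=\int_V\varepsilon_s\,dV+\sum_{x_0\in Z\cap V}m(x_0).
\]
Together with (a), this proves (c).
\end{proof}

The threshold $s=\frac14$ cannot be lowered. On the Schwarzschild slice in isotropic coordinates, $R=0$, $\omega^{\rm sym}=0$ and $v\ne0$.

Theorem 1 and parts (b) and (c) of Theorem 2 involve only the spatial metric. They therefore apply to the slices $t={\rm const}$ of the Kerr spacetime with $m>0$ and $|a|\le m$. To check this, write the Boyer-Lindquist radius as $\bar r=r+m+(m^2-a^2)/4r$, and put $\Lambda=\bar r^2+a^2\cos^2\theta$. The spatial metric then has the form in (\ref{metric}), with
\[
e^{-2\gamma}=1+\frac{a^2\sin^2\theta\,(\Lambda+2m\bar r)}{\Lambda^2},\qquad
e^{-2\psi}=\frac{\Lambda e^{-2\gamma}}{r^2}\ge\frac{m^2}{r^2}.
\]
So the conditions on $\psi$ and $\gamma$ hold with $\tau=2$, and the origin is a puncture. Also $R\ge0$, because the slice is maximal.

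\subsection{The Weyl and Curzon Metrics}

For a Weyl metric, Table 1 gives the Einstein-M\o ller density as $\nabla_0^2\ln f/8\pi$. Thus $\frac12\ln f$ acts as a Newtonian potential for the total energy.

To compare with [5], take any triad of the form (\ref{triad}). Equations (\ref{weyl}) imply $\Delta\gamma=-|D\psi|^2$. In cylindrical coordinates, (\ref{dens}) and (\ref{v}) then give
\[
8\pi\,\Xi^0_0=\rho|D\psi|^2+\partial_\rho(e^\gamma\cos\alpha-\gamma)+\partial_z(e^\gamma\sin\alpha-\alpha).
\]
For $\alpha=0$, the right side is $2\rho\psi_z^2+\gamma_\rho e^\gamma$, the expression found in [5]. That tetrad is canonical only in flat space. Indeed, $\Omega_z=0$ makes $\gamma$ independent of $z$ by (\ref{main}). Then $\gamma=0$ by (H2), and $\psi=0$ by (\ref{weyl}).

The Einstein-M\o ller energy inside a coordinate sphere is $\frac14\int_0^\pi r^2v_r\sin\theta\,d\theta$. Using (\ref{v}) and integrating the term in $\alpha_\theta$ by parts, we find
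\begin{equation}\label{Er}
\begin{split}
\mathcal E(r)={}&\frac{r^2}4\int_0^\pi(2\psi_r-\gamma_r)\sin\theta\,d\theta\\
&+\frac r4\int_0^\pi\left[e^\gamma\sin(\theta+\alpha)-\sin\theta-\alpha\cos\theta\right]d\theta .
\end{split}
\end{equation}
Choosing $\alpha=C\sin\theta\cos\theta$ near one sphere makes $\mathcal E(r)$ take any real value as $C$ varies. Some gauge condition is therefore indispensable.

The first tetrad of [5] uses the triad $(e_\rho,e_\phi,e_z)$, which is singular on the axis. It has $v=-d\ln(A\ell)$, so the second line of (\ref{Er}) is replaced by $-r/2$. Its total energy diverges.

The Curzon metric [22] has
\[
\psi=-\frac mr,\qquad \gamma=-\frac{m^2\rho^2}{2r^4}.
\]
Here $Z=\{0\}$ and $\gamma\le0$, so all of Theorem 1 applies, including the uniqueness statement (c). The first line of (\ref{Er}) equals $m-m^2/3r$.

For large $r$ we have $\alpha=O(r^{-2})$. The bracket in (\ref{Er}) is then $\gamma\sin\theta+O(r^{-4})$, and the second line equals $-m^2/6r+O(r^{-3})$.

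Near the singularity we need a bound on $\alpha$, and the comparison principle supplies one. Fix $z_0>0$, and put $\Omega^*(\rho,z)=\Omega(\rho,2z_0-z)$ for $z>z_0$. Since $\gamma$ increases with $|z|$, we have $Q\Omega^*\le0$. The functions $\Omega$ and $\Omega^*$ agree on $z=z_0$ and on the axis, and their ratio tends to $1$ at infinity. As in Step 4, it follows that $\Omega\le\Omega^*$, so $\Omega_z(\rho,z_0)\le0$.

Thus $\sin\alpha\le0$ for $z>0$. As $\alpha$ is continuous and tends to zero at infinity, $-\pi\le\alpha\le0$ there. By reflection, $|\alpha|\le\pi$ throughout $H$. The last integral in (\ref{Er}) is therefore at most $3\pi+2<12$ in absolute value, and
\[
\left|\mathcal E(r)-m+\frac{m^2}{3r}\right|\le3r\qquad\text{for all }r>0 .
\]

\begin{center}
{\small{\bf Table 2.} Einstein-M\o ller energy inside the sphere of radius $r$ for the Curzon metric}

\medskip
\renewcommand{\arraystretch}{1.5}
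\begin{tabular}{|l|c|c|}
\hline
{\bf Tetrad}&$r\to\infty$&$r\to0$\\
\hline
First tetrad of [5]&$-\frac r2+m-\frac{m^2}{3r}$&$-\frac{m^2}{3r}+m-\frac r2$\\
\hline
Canonical&$m-\frac{m^2}{2r}+O(r^{-3})$&$-\frac{m^2}{3r}+m+O(r)$\\
\hline
\end{tabular}
\end{center}

By (\ref{Er}), the second tetrad of [5] agrees with the canonical one to the orders shown. In the canonical tetrad, the field energy outside a small sphere grows like $m^2/3r$. The singularity compensates with an infinite negative contribution, and the total is $m$.

\section{Summary and Discussion}

The densities of [5] were obtained for vacuum Weyl metrics in two chosen tetrads. We have shown that the whole class (\ref{metric}), under (H1) and (H2), has a tetrad selected by Nester's conditions. Its existence rests on the fact that the solution of (\ref{main}) has no critical points. Equivalently, the corresponding Witten spinor has no zeros. Within axial symmetry, this extends the conformally flat result of [14], which corresponds to $\gamma=0$, to arbitrary $\gamma$. The result covers Brill waves, the Kerr slices and singular Weyl metrics.

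In this tetrad, the four prescriptions of [5] are weighted fluxes of the single gradient $\nabla\ln f$, and each gives the ADM mass. The Einstein and M\o ller complexes agree in all components, for every $\lambda$. Since $\lambda$ multiplies a term of the Lagrangian that is quadratic in the axial torsion [23], the tetrad also solves the field equations for every $\lambda$ whenever the metric solves Einstein's equations. Nester's non-negative density, which is conditional on the existence of the frame, now exists for every metric of the class with $R\ge0$. On regular and black hole slices, it gives a quasi-local energy that grows with the region and lies between $0$ and $M$.

These results have limits. The Bergmann and Landau-Lifshitz densities still differ from the Einstein-M\o ller density through their weights, and positivity is proved only for $\varepsilon_s$ with $s\ge\frac14$. When the hypotheses of Theorem 1(c) fail, as for a horizon written as a rod in Weyl coordinates, we have proved uniqueness only among the triads (\ref{triad}) with $\Omega=0$ on the axis. Finally, the reduction to a scalar equation uses the reflection $\phi\to-\phi$. It does not cover spatial metrics with twist or without axial symmetry.

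\vspace{0.5cm}
{\bf \large References}

\begin{description}
\item{[1]} Misner, C.W., Thorne, K.S. and Wheeler, J.A.: \textit{Gravitation} (Freeman, 1973).
\item{[2]} M\o ller, C.: Ann. Phys. (N.Y.) \textbf{12}(1961)118.
\item{[3]} Mikhail, F.I., Wanas, M.I., Hindawi, A. and Lashin, E.I.: Int. J. Theor. Phys. \textbf{32}(1993)1627.
\item{[4]} Vargas, T.: Gen. Relativ. Gravit. \textbf{36}(2004)1255.
\item{[5]} Sharif, M. and Amir, M.J.: \textit{Teleparallel Energy-Momentum Distribution of Static Axially Symmetric Spacetimes}, arXiv:0704.2099.
\item{[6]} Lucas, T.G., Obukhov, Yu.N. and Pereira, J.G.: \textit{Regularizing Role of Teleparallelism}, arXiv:0909.2418.
\item{[7]} Emtsova, E.D., Kr\v{s}\v{s}\'ak, M., Petrov, A.N. and Toporensky, A.V.: \textit{On Conserved Quantities for the Schwarzschild Black Hole in Teleparallel Gravity}, arXiv:2105.13312.
\item{[8]} Nester, J.M.: J. Math. Phys. \textbf{30}(1989)624; Phys. Lett. \textbf{A139}(1989)112; Class. Quantum Grav. \textbf{8}(1991)L19. See also Nester, J.M. and Tung, R.S.: Phys. Rev. \textbf{D49}(1994)3958.
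\item{[9]} Witten, E.: Commun. Math. Phys. \textbf{80}(1981)381.
\item{[10]} Dimakis, A. and M\"uller-Hoissen, F.: Phys. Lett. \textbf{A142}(1989)73.
\item{[11]} Frauendiener, J.: Class. Quantum Grav. \textbf{8}(1991)1881.
\item{[12]} B\"ar, C.: Commun. Math. Phys. \textbf{188}(1997)709.
\item{[13]} Pelykh, V.: J. Phys. A: Math. Gen. \textbf{35}(2002)8135; arXiv:gr-qc/0408063.
\item{[14]} Frauendiener, J., Nester, J.M. and Szabados, L.B.: \textit{Witten Spinors on Maximal, Conformally Flat Hypersurfaces}, arXiv:1105.5008.
\item{[15]} Hermann, A.: \textit{Dirac Eigenspinors for Generic Metrics}, arXiv:1201.5771, Section 3.2.
\item{[16]} Brill, D.R.: Ann. Phys. (N.Y.) \textbf{7}(1959)466.
\item{[17]} Vekua, I.N.: \textit{Generalized Analytic Functions} (Pergamon, 1962).
\item{[18]} Hartman, P. and Wintner, A.: Amer. J. Math. \textbf{75}(1953)449; Alessandrini, G.: Ann. Scuola Norm. Sup. Pisa \textbf{14}(1987)229.
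\item{[19]} Hirsch, S., Kazaras, D. and Khuri, M.: J. Differential Geom. \textbf{122}(2022)223.
\item{[20]} Ammari, H. and Qiu, J.: \textit{On the Dirac Faber-Krahn Conjecture}, arXiv:2610.08665.
\item{[21]} Gilbarg, D. and Trudinger, N.S.: \textit{Elliptic Partial Differential Equations of Second Order}, 2nd ed. (Springer, 1983).
\item{[22]} Curzon, H.E.J.: Proc. London Math. Soc. \textbf{23}(1924)477.
\item{[23]} Hayashi, K. and Shirafuji, T.: Phys. Rev. \textbf{D19}(1979)3524.
\end{description}
\end{document}
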